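\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The base of a separability idempotent]
{The base $C^*$-algebra of a separability idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kahng and Van Daele that the base $C^*$-algebra of a
{\em separability idempotent\/} is postliminal. By the Cauchy--Schwarz inequality, the defining
weight dominates the norm. By Kadison's transitivity theorem, it then dominates the trace in every
irreducible representation. The same argument shows that the base algebra is a direct sum of
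algebras of compact operators.
\end{abstract}
\maketitle

{\sc Introduction.}

Let $G$ be a finite groupoid with unit space $X$. The functions on $G$ form a {\em weak Hopf
algebra\/} \cite{BNS}, in which $\Delta(1)$ is the indicator function of the composable pairs.
This function is pulled back from the indicator function $E$ of the diagonal in $X\times X$, a
projection satisfying
$$
\sum_{x\in X}E(x,y)=1,\qquad \sum_{x\in X}E(x,y)f(x)=f(y)
$$
for all $y\in X$ and all functions $f$ on $X$. It is the basic example of a {\em separability
idempotent\/}. For the purely algebraic theory of such elements, including the non-unital case,
see \cite{VD}.

Kahng and Van Daele \cite{KVD} carried the notion over to $C^*$-algebras, and later used it in
their theory of locally compact quantum groupoids \cite{KVD1}. The functions on $X$ are replaced by
a $C^*$-algebra $B$, and summation by a KMS weight $\nu$. The two identities above then become the
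axioms for a {\em separability triple\/} $(E,B,\nu)$. Their structure theorem (Theorem~6.9 of
\cite{KVD}) states that the base algebra $B$ of such a triple is postliminal.

The argument in \cite{KVD}, which is the only earlier one we know, first develops two densely-defined
anti-homomorphisms attached to $E$, the fullness of $E$, and its behavior under the flip. It then
approximates $(b\otimes1)E$ by finite sums of elementary tensors, builds a countable generating set
for the ideal $BbB$, and studies this ideal on a subspace of the GNS space of $\nu$.

Our aim is to derive the theorem directly from the axioms. The proof consists of two inequalities:
$$
\|y\|\le\nu(y)\quad(y\in B^+),\qquad\text{and}\qquad
\|\rho(a)\|_2^2\le\nu(a^*a)\quad(a\in B).
$$
Here $\rho$ is any irreducible representation and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The
first inequality is Cauchy--Schwarz applied to a slice of $E$. The second follows from the first by
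Kadison's transitivity theorem. Since $\nu$ is densely-defined, $\rho(B)$ consists of compact
operators. Thus $B$ is even liminal, and with no further work we find that it is a direct sum of
algebras of compact operators. No result of \cite{KVD} is used, and $B$ need not be separable.

Both steps have precedents in index theory. The first inequality is a Pimsner--Popa inequality
\cite{PP}, for a weight in place of a conditional expectation. Deriving it from $E$ is analogous to
deriving such an inequality from a quasi-basis, as in Watatani's work \cite{Wa}. That such an
inequality forces discreteness is known for conditional expectations: see Popa \cite[1.1.2]{Po} and
Frank and Kirchberg \cite[Section~1]{FK}. The latter argue by counting orthogonal projections, and
our second step is a variant of that count.

Section~1 fixes the notation and recalls the standard tools. Section~2 contains the definition of a
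separability triple and the first inequality. The examples in Section~3 are illustrations, and the
proof does not depend on them. The second inequality and the theorem are in Section~4. Numbered
references to \cite{KVD} follow its arXiv version of September 2016.

\bigskip

\section{Preliminaries on weights and representations}

We refer to \cite{Ku}, \cite{KV} for weights, and to \cite{Di} for representations. A {\em weight\/}
on a $C^*$-algebra $B$ is an additive, positively homogeneous map $\nu:B^+\to[0,\infty]$. Write
$$
{\mathfrak N}_\nu=\bigl\{x\in B:\nu(x^*x)<\infty\bigr\},\qquad
{\mathfrak M}_\nu=\operatorname{span}\{y^*x:x,y\in{\mathfrak N}_\nu\}.
$$
The weight defines a linear functional on ${\mathfrak M}_\nu$, and $(x,y)\mapsto\nu(y^*x)$ is a
positive sesquilinear form on the left ideal ${\mathfrak N}_\nu$. Hence $x\mapsto\nu(x^*x)^{1/2}$ is
a seminorm on ${\mathfrak N}_\nu$, and
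\begin{equation}\label{CS}
\bigl|\nu(y^*x)\bigr|^2\le\nu(y^*y)\,\nu(x^*x),\qquad x,y\in{\mathfrak N}_\nu.
\end{equation}
We call $\nu$ {\em densely-defined\/} if ${\mathfrak N}_\nu$ is norm dense in $B$. A densely-defined,
lower semi-continuous weight extends canonically to a weight on the multiplier algebra $M(B)$. We keep
the name $\nu$ for the extension. Being a weight, it also satisfies \eqref{CS}.

Let $(\sigma_t)_{t\in\mathbb R}$ be a one-parameter automorphism group of $B$ with norm-continuous
orbits. An element $b$ lies in ${\mathcal D}(\sigma_{i/2})$ if $t\mapsto\sigma_t(b)$ extends to a
function that is continuous on the strip $0\le\operatorname{Im}z\le\frac12$ and analytic in its
interior. The value of this function at $i/2$ is denoted by $\sigma_{i/2}(b)$.

\begin{defn}\label{KMS}
A faithful, densely-defined, lower semi-continuous weight $\nu$ is a {\em KMS weight\/}, with modular
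group $(\sigma_t)$, if $\nu\circ\sigma_t=\nu$ for all $t\in\mathbb R$ and
\begin{equation}\label{KMSeq}
\nu(b^*b)=\nu\bigl(\sigma_{i/2}(b)\sigma_{i/2}(b)^*\bigr),\qquad b\in{\mathcal D}(\sigma_{i/2}).
\end{equation}
\end{defn}

We need just one consequence of this definition. It comes from the usual Gaussian smoothing.

\begin{lem}\label{smoothing}
Let $\nu$ be a KMS weight and let $a\in{\mathfrak N}_\nu$ be self-adjoint. There are elements
$b_n\in{\mathcal D}(\sigma_{i/2})$ such that $\nu(b_n^*b_n)\le\nu(a^2)$ and $\sigma_{i/2}(b_n)\to a$
in norm.
\end{lem}

\begin{proof}
The functions
$$
F_n(z)=\frac{n}{\sqrt\pi}\int_{\mathbb R}e^{-n^2(t-z)^2}\sigma_t(a)\,dt
$$
are entire, and $\sigma_s\bigl(F_n(z)\bigr)=F_n(z+s)$ for real $s$. So $b_n:=F_n(-i/2)$ lies in
${\mathcal D}(\sigma_{i/2})$, and $\sigma_{i/2}(b_n)=F_n(0)$. The elements $a_n:=F_n(0)$ are
self-adjoint and converge to $a$.

The set $\bigl\{x\in B:\nu(x^*x)\le\nu(a^2)\bigr\}$ is convex, is closed by lower semi-continuity, and
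contains every $\sigma_t(a)$. It therefore contains $a_n$, which is an average of the $\sigma_t(a)$.
Now \eqref{KMSeq} gives $\nu(b_n^*b_n)=\nu(a_n^2)\le\nu(a^2)$.
\end{proof}

Our other tool is Kadison's transitivity theorem \cite{Ka}, in the following textbook form
\cite[Theorem~2.8.3]{Di}.

\begin{theorem}\label{Kadison}
Let $\rho_1,\dots,\rho_m$ be pairwise inequivalent irreducible representations of a $C^*$-algebra $B$
on ${\mathcal H}_1,\dots,{\mathcal H}_m$. For each $j$, let $T_j\in{\mathcal B}({\mathcal H}_j)$ be
self-adjoint and let ${\mathcal K}_j\subseteq{\mathcal H}_j$ be a finite-dimensional subspace. Then there
is a self-adjoint $u\in B$ such that $\rho_j(u)$ agrees with $T_j$ on ${\mathcal K}_j$ for every $j$.
\end{theorem}

Finally, write ${\mathcal B}_0({\mathcal H})$ for the compact operators on ${\mathcal H}$. A $C^*$-algebra
is {\em liminal\/} if all its irreducible representations take values in the compact operators. It is
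{\em postliminal\/} if each of its non-zero quotients has a non-zero liminal closed two-sided ideal.

\section{Separability idempotents and a norm inequality}

Let $\nu$ be a KMS weight on $B$ with modular group $(\sigma_t)$. Let $R:B\to C$ be a
${}^*$-anti-isomorphism onto a $C^*$-algebra $C$, and let $E\in M(B\otimes C)$ be a projection, where
$\otimes$ is the spatial tensor product. The following is Definition~2.2 of \cite{KVD}.

\begin{defn}\label{triple}
We call $(E,B,\nu)$ a {\em separability triple\/}, and $E$ a {\em separability idempotent\/}, if
\begin{enumerate}
\item $(\nu\otimes\operatorname{id})(E)=1$;
\item $(\nu\otimes\operatorname{id})\bigl(E(b\otimes1)\bigr)=R\bigl(\sigma_{i/2}(b)\bigr)$ for all
$b\in{\mathcal D}(\sigma_{i/2})$.
\end{enumerate}
\end{defn}

\begin{rem}
As in \cite{KVD}, these conditions are read through slices. They say that for every state $\omega$ of
$C$, the element $e=(\operatorname{id}\otimes\omega)(E)\in M(B)$ satisfies
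\begin{equation}\label{slices}
\nu(e)=1,\qquad \nu(eb)=\omega\bigl(R(\sigma_{i/2}(b))\bigr)\quad\text{for }b\in{\mathcal D}(\sigma_{i/2}).
\end{equation}
\end{rem}

Here is the first inequality. This is the only step of the proof that involves $E$.

\begin{prop}\label{norm}
If $(E,B,\nu)$ is a separability triple, then $\|y\|\le\nu(y)$ for all $y\in B^+$.
\end{prop}

\begin{proof}
Let $\varphi$ be a state of $B$. Then $\omega=\varphi\circ R^{-1}$ is a state of $C$. Put
$e=(\operatorname{id}\otimes\omega)(E)$. The slice map is unital and positive, so $0\le e\le1$, and hence
$\nu(e^2)\le\nu(e)=1$. For $b\in{\mathcal D}(\sigma_{i/2})\cap{\mathfrak N}_\nu$, we get from
\eqref{slices} and \eqref{CS} that
$$
\bigl|\varphi\bigl(\sigma_{i/2}(b)\bigr)\bigr|^2=\bigl|\nu(eb)\bigr|^2\le\nu(e^2)\,\nu(b^*b)\le\nu(b^*b).
$$
We may assume $\nu(y)<\infty$. Apply this estimate to the elements $b_n$ that Lemma~\ref{smoothing}
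provides for $a=y^{1/2}$. In the limit, $\varphi(y^{1/2})^2\le\nu(y)$. Taking the supremum over all states
$\varphi$ gives $\|y\|\le\nu(y)$.
\end{proof}

\section{Examples and special cases}

\subsection{Discrete sets}
For a set $X$, take $B=C=c_0(X)$ and $R=\operatorname{id}$. Let $\nu$ be summation and let $E$ be the
indicator function of the diagonal. Proposition~\ref{norm} says that the supremum of a non-negative
function is at most its sum. Equality holds for functions supported at one point.

\subsection{Compact operators}\label{compactexample}
Let $r$ be an injective operator with dense range on a separable Hilbert space ${\mathcal H}$, with
$\operatorname{Tr}(r^*r)=1$. Section~4.3 of \cite{KVD} constructs a separability triple with
$B={\mathcal B}_0({\mathcal H})$ and $\nu=\operatorname{Tr}(p\,\cdot\,)$, where $p=(rr^*)^{-1}$. Since
$p\ge1$, both of our inequalities can be seen directly here.

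This example also explains why we work with irreducible representations rather than with the GNS
representation of $\nu$. If ${\mathcal H}$ is infinite-dimensional, the latter is an infinite multiple of
the identity representation, so its image contains no non-zero compact operator.

\subsection{The Toeplitz algebra}
Section~4.2 of \cite{KVD} presents a triple whose base is described as the Toeplitz algebra. That algebra
is not liminal, so this may seem to contradict Theorem~\ref{main} below. However, the weight given there
takes the values $e^{m\hbar}(1-e^{-\hbar})^{-1}$, $m=0,1,2,\dots$, on a sequence of projections, for a
fixed $\hbar>0$. It is therefore infinite at $1$. A dense left ideal of a unital $C^*$-algebra contains
$1$, so this weight is not densely-defined on the Toeplitz algebra.

The example should be read over the ideal of compact operators. It is then the case of
\S\ref{compactexample} in which $r$ is diagonal, with entries $(1-e^{-\hbar})^{1/2}e^{-m\hbar/2}$.

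\section{The structure of the base $C^*$-algebra $B$}

The second inequality holds for any weight that dominates the norm. A single irreducible representation
is enough for postliminality, but the proof is the same for a family.

\begin{prop}\label{HS}
Let $\nu$ be a weight on a $C^*$-algebra $B$ such that $\|y\|\le\nu(y)$ for all $y\in B^+$. Let
$\rho=\bigoplus_j\rho_j$ be a direct sum of pairwise inequivalent irreducible representations of $B$. Then
$\rho(a)$ is a Hilbert--Schmidt operator for every $a\in{\mathfrak N}_\nu$, and
$$
\|\rho(a)\|_2^2\le\nu(a^*a).
$$
\end{prop}

\begin{proof}
Choose an orthonormal basis in the space of each $\rho_j$. Let $\xi_1,\dots,\xi_n$ be distinct vectors from
the union of these bases. By Theorem~\ref{Kadison}, there is a self-adjoint $u\in B$ with
$\rho(u)\xi_k=k\xi_k$ for $k=1,\dots,n$.

Put $x_k=f_k(u)$, where $f_k(t)=\max\bigl(0,1-|t-k|\bigr)$. We have $f_k(0)=0$, $f_k(k)=1$ and
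$\sum_kf_k^2\le1$. So the $x_k$ are positive elements of $B$, with
$$
\rho(x_k)\xi_k=\xi_k,\qquad\sum_{k=1}^nx_k^2\le1.
$$
In particular, $\|\rho(a)^*\xi_k\|=\|\rho(a^*x_k)\xi_k\|\le\|a^*x_k\|$. It follows that
$$
\sum_{k=1}^n\bigl\|\rho(a)^*\xi_k\bigr\|^2\le\sum_{k=1}^n\|a^*x_k^2a\|
\le\sum_{k=1}^n\nu(a^*x_k^2a)\le\nu(a^*a).
$$
The supremum of the left side over all finite sets of basis vectors is
$\|\rho(a)^*\|_2^2=\|\rho(a)\|_2^2$.
\end{proof}

\begin{theorem}\label{main}
Let $(E,B,\nu)$ be a separability triple. Then:
\begin{enumerate}
\item $B$ is liminal, and in particular postliminal.
\item $B$ is isomorphic to a $c_0$-direct sum $\bigoplus_j{\mathcal B}_0({\mathcal H}_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho$ be a direct sum of pairwise inequivalent irreducible representations of $B$. By
Propositions~\ref{norm} and \ref{HS}, the operators in $\rho({\mathfrak N}_\nu)$ are compact. Since
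${\mathfrak N}_\nu$ is dense in $B$, all operators in $\rho(B)$ are compact.

(1). Taking $\rho$ irreducible shows that $B$ is liminal. An irreducible representation of a quotient of
$B$ lifts to one of $B$ with the same image. So every non-zero quotient is liminal, and is thus a non-zero
liminal ideal of itself. Hence $B$ is postliminal.

(2). Let $\rho$ contain one irreducible representation from each equivalence class. Then $\rho$ is faithful
\cite[2.7.3]{Di}, so $B$ is isomorphic to a $C^*$-algebra of compact operators. Every such algebra is a
$c_0$-direct sum of algebras ${\mathcal B}_0({\mathcal H}_j)$, by \cite[Theorem~1.4.5]{Ar}.
\end{proof}

\begin{rem}
We used that $E$ is a projection only through $0\le E\le1$, and we did not use the faithfulness of $\nu$.
By \S\ref{compactexample}, the summands in (2) can be infinite-dimensional.
\end{rem}

In the commutative case, Proposition~6.10 of \cite{KVD} states that the spectrum of $B$ is totally
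disconnected. We can now say more.

\begin{cor}
If the base algebra $B$ of a separability triple is commutative, then its spectrum is discrete.
\end{cor}

\begin{proof}
Each summand in Theorem~\ref{main}\,(2) is commutative, hence one-dimensional. So $B\cong c_0(X)$ for a
set $X$.
\end{proof}

\bigskip

\end{document}
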